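\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\bbs}{\mathbb S}
\newcommand{\Pac}{\mathcal P_{ac}(\mathbb S^d)}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dS}{\,\mathrm dS}
\newcommand{\rhou}{\rho_{\mathrm{uni}}}

\title[Ground states of a diffusion-aggregation model on the sphere]
{A short proof of the classification of ground states for a
diffusion-aggregation model on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the free energy on $\bbs^d$ formed by a porous medium entropy of
exponent $m>1$ and a quadratic attraction. Fetecau, Park and Vaidya classified
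its global minimizers for $1<m\le2$ in all dimensions, and for $m>2$ when
$d=2$. We give a short, self-contained proof of their classification. A
convexity inequality reduces the energy to a single integral of a function of
one variable, and a first-order linear differential equation determines the
shape of that function. The argument covers all $m>1$ and $d\ge1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

This paper is about the ground states of
\begin{equation}\label{eqn:energy}
E[\rho]=\frac1{m-1}\int_{\bbs^d}\rho(x)^m\dS(x)
+\frac\kappa4\iint_{\bbs^d\times\bbs^d}\|x-y\|^2\rho(x)\rho(y)\dS(x)\dS(y).
\end{equation}
Here $m>1$, $\kappa>0$, $\mathrm dS$ is the surface measure on the unit sphere
$\bbs^d\subset\mathbb R^{d+1}$, and $\rho$ ranges over the set $\Pac$ of
probability densities. The first term is smallest at the uniform density
$\rhou=|\bbs^d|^{-1}$, while the second rewards concentration.

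With the Boltzmann entropy in place of the first term, \eqref{eqn:energy} is
the Onsager energy with dipolar potential, which has a continuous phase
transition at $\kappa=d+1$ \cite{FS,FL}. For power-law entropies on the
circle, Chavanis and Campa \cite{CC} found that the order of the transition
changes at the polytropic index corresponding to $m=2$. Phase transitions for
more general potentials on the torus are studied in \cite{CG}.

The global minimizers of \eqref{eqn:energy} were determined by Fetecau, Park
and Vaidya \cite[Theorems 4.1, 5.1 and 6.1]{FPV}. As $\kappa$ grows, the ground
state leaves $\rhou$ continuously if $1<m<2$, through a segment of minimizers
if $m=2$, and by a jump if $m>2$ and $d=2$. Their proof treats fully supported
equilibria by associated Legendre functions and Chebyshev's integral
inequality. It treats equilibria supported on a cap by symmetrizing a double
integral when $m<2$, and by explicit integration when $m>2$ and $d=2$. The
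energy is then differentiated along each branch, and the branches are compared
in pairs. Later, Fetecau and Park \cite{FP} extended the description of the
equilibria for $m>2$ to all $d\ge2$ and classified their stability. For the
monotonicity of the fully supported branch and for the ground states when
$1<m<2$, they refer to \cite{FPV}.

We reprove the three theorems of \cite{FPV} in two steps. First, among
densities whose centre of mass has norm $s$, the least energy is
\[
E[\rhou]+\int_0^s\bigl(k(r)-\kappa\bigr)\,r\dd r,
\]
where $k(r)$ is the interaction strength at which there is an equilibrium with
centre of mass of norm $r$. This replaces the computation of energies along
branches, and no separate argument for existence or symmetry is needed.
Second, the sign of $k'$ is that of a function $D$ which solves the linear
equation \eqref{eqn:key}. The same equation holds for both kinds of support,
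every exponent and every dimension, and it replaces the three separate
monotonicity arguments.

Both steps use known methods. Minimizing first at a fixed order parameter is
standard in mean-field theory; see \cite{BC,Taylor} and, for the cosine
potential, \cite[Section 4.4]{Chavanis}. The resulting criterion for $m>2$ is
Maxwell's equal-area rule. The function $D$ is an expression of Tur\'an type,
and it is classical to find the sign of such expressions from differential
relations; see \cite{TN,Segura}. The profiles and the self-consistency equation
in Section~\ref{sect:cp} are those of \cite{FPV}. Our contribution is the short
route through \eqref{eqn:reduction} and \eqref{eqn:key}. We claim no priority
for the structure of the equilibria when $m>2$ and $d\ge3$, which is due to
\cite{FP}, and we have not compared our treatment of that case with the proof
given there. No result from these references is used below.

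\emph{Summary.} Section~\ref{sect:cp} contains the reduction to one variable,
and Section~\ref{sect:critical} finds the shape of $k$. The minimizers for
$1<m<2$, $m=2$ and $m>2$ are read off in Sections~\ref{sect:ml2},
\ref{sect:m2} and \ref{sect:mg2}, where the theorems carry the same numbers as
in \cite{FPV}.

\section{Critical points and reduction of the energy}\label{sect:cp}

Throughout, $d\ge1$ and $p=1/(m-1)$. Expanding the square in
\eqref{eqn:energy} gives
\begin{equation}\label{eqn:energy-c}
E[\rho]=U[\rho]-\frac\kappa2\|c_\rho\|^2+\frac\kappa2,\qquad
U[\rho]=\frac1{m-1}\int\rho^m\dS,\qquad c_\rho=\int x\rho\dS.
\end{equation}
Fix $x_0\in\bbs^d$. Since $E$ is invariant under rotations, we only consider
densities with $c_\rho=sx_0$ and $0\le s<1$. All uniqueness statements are
understood up to rotation.

The coordinate $t=\langle x,x_0\rangle$ is distributed on $[-1,1]$ with density
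$|\bbs^{d-1}|(1-t^2)^{d/2-1}$. Reflection and, for absolutely continuous $f$,
integration by parts give
\begin{align}
\int tf(t)\dS&=\int_{\{t>0\}}t\,\bigl(f(t)-f(-t)\bigr)\dS,\label{eqn:reflect}\\
\int tf(t)\dS&=\frac1d\int(1-t^2)f'(t)\dS.\label{eqn:parts}
\end{align}
For any real $\alpha$, the symbol $y_+^\alpha$ means $y^\alpha$ if $y>0$ and
$0$ otherwise.

For $a>-1$ define
\[
I(a)=\int(a+t)_+^p\dS,\qquad J(a)=\int t\,(a+t)_+^p\dS,\qquad
u_a=\frac{(a+t)_+^p}{I(a)}.
\]
The functions $I$ and $J$ are continuous and positive (for $J$, use
\eqref{eqn:reflect}), and $I$ is strictly increasing. The densities $u_a$ are
pairwise distinct. The support of $u_a$ is the whole sphere if $a\ge1$, and
the cap of radius $\arccos(-a)$ about $x_0$ if $a<1$. Moreover,
\[
c_{u_a}=\sigma(a)x_0,\qquad \frac m{m-1}u_a^{m-1}=h(a)(a+t)_+,\qquad
\text{where}\quad \sigma=\frac JI,\quad h=\frac m{m-1}I^{1-m}.
\]

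By an \emph{equilibrium} we mean a density such that
$\frac m{m-1}\rho^{m-1}=(\lambda+\kappa\langle c_\rho,x\rangle)_+$ for some
constant $\lambda$. If $c_\rho=0$, this forces $\rho=\rhou$. Otherwise
$\rho=u_a$ with $a=\lambda/(\kappa\|c_\rho\|)$. Thus the non-uniform equilibria
are exactly the $u_a$ for which
\begin{equation}\label{eqn:K}
\kappa=K(a):=\frac{h(a)}{\sigma(a)}=\frac m{m-1}\,\frac{I(a)^{2-m}}{J(a)}.
\end{equation}
In the notation of \cite{FPV}, $1/K(a)$ is $H(-a)$ for $a\ge1$, and
$F(\arccos(-a))$ for $a<1$.

As $a\searrow-1$, we have $I\to0$ and $-a\le\sigma\le1$, so $\sigma\to1$ and
$K\to\infty$. As $a\to\infty$, the expansion
$(a+t)^p=a^p(1+pt/a+O(a^{-2}))$ gives $I\sim|\bbs^d|a^p$ and
$J\sim p|\bbs^d|a^{p-1}/(d+1)$. Hence $u_a\to\rhou$ uniformly, $\sigma\to0$,
and
\[
K(a)\longrightarrow\kappa_1:=\frac{m(d+1)}{|\bbs^d|^{m-1}}.
\]

\begin{lemma}\label{lem:reduction}
The map $\sigma$ is a decreasing homeomorphism from $(-1,\infty)$ onto $(0,1)$.
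Set $\rho^s=u_a$ and $k(s)=K(a)$ for $s=\sigma(a)$, and set $\rho^0=\rhou$ and
$k(0)=\kappa_1$. Then every $\rho\in\Pac$ with $c_\rho=sx_0$, $0\le s<1$,
satisfies
\begin{equation}\label{eqn:reduction}
E[\rho]\ge E[\rho^s]=E[\rhou]-G_\kappa(s),\qquad
G_\kappa(s):=\int_0^s\bigl(\kappa-k(r)\bigr)\,r\dd r,
\end{equation}
with equality only for $\rho=\rho^s$.
\end{lemma}

\begin{proof}
Let $c_\rho=sx_0$ and $\rho\ne u_a$. By strict convexity of $y\mapsto y^m$,
\begin{equation}\label{eqn:tangent}
\begin{aligned}
U[\rho]-U[u_a]&>h(a)\int(a+t)_+(\rho-u_a)\dS\\
&\ge h(a)\int(a+t)(\rho-u_a)\dS=h(a)\bigl(s-\sigma(a)\bigr).
\end{aligned}
\end{equation}
The second inequality holds because $\rho-u_a=\rho\ge0$ where $a+t<0$. Taking
$\rho=u_b$ with $b\ne a$, and then exchanging $a$ and $b$, we get
\begin{equation}\label{eqn:sandwich}
h(a)\bigl(\sigma(b)-\sigma(a)\bigr)<U[u_b]-U[u_a]
<h(b)\bigl(\sigma(b)-\sigma(a)\bigr).
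\end{equation}
Since $h$ is strictly decreasing, so is $\sigma$. With the limits found above,
this proves the first assertion.

Dividing \eqref{eqn:sandwich} by $\sigma(b)-\sigma(a)$ and letting $b\to a$
gives $\frac{\mathrm d}{\mathrm ds}U[\rho^s]=h(a)=s\,k(s)$ at $s=\sigma(a)$.
Integrating from $0$ and using \eqref{eqn:energy-c}, we obtain the identity in
\eqref{eqn:reduction}. The inequality and its equality case are
\eqref{eqn:tangent} with $\sigma(a)=s$ if $s>0$, and Jensen's inequality if
$s=0$.
\end{proof}

Consequently, \emph{the global minimizers of $E$ are exactly the densities
$\rho^s$ for which $s$ maximizes $G_\kappa$ on $[0,1)$}. The function $k$ does
not depend on $\kappa$. It is continuous on $[0,1)$ and tends to $\infty$ as
$s\to1$.

\section{Critical values of $\kappa$}\label{sect:critical}

We now determine where $k$ increases. Put
\[
n=p+d,\qquad q=n+p-1>0,\qquad D=pIJ'-(p-1)JI'.
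\]
Since $2-m=(p-1)/p$, equation \eqref{eqn:K} gives $K'/K=-D/(pIJ)$. As $\sigma$
is decreasing, $k$ increases where $D>0$ and decreases where $D<0$.

\begin{lemma}\label{lem:ode}
On $(-1,1)\cup(1,\infty)$ the functions $I$ and $J$ are smooth,
\begin{equation}\label{eqn:derivs}
I'=p\int(a+t)_+^{p-1}\dS,\qquad J'=p\int t\,(a+t)_+^{p-1}\dS,
\end{equation}
and
\begin{equation}\label{eqn:key}
(1-a^2)D'=q\,(JJ'-aD).
\end{equation}
\end{lemma}

\begin{proof}
The integrals in \eqref{eqn:derivs} are continuous for $a\ne1$. This is clear
for $a>1$, and for $|a|<1$ it follows from the substitution $t=(1+a)\tau-a$,
$0<\tau<1$. Fubini's theorem then gives \eqref{eqn:derivs}.

From \eqref{eqn:derivs} we have $J'+aI'=pI$. From \eqref{eqn:parts} with
$f=(a+t)_+^p$, and $1-t^2=(1+at)-t(a+t)$, we have $I'+aJ'=nJ$. Solving these
two equations,
\[
(1-a^2)I'=nJ-paI,\qquad (1-a^2)J'=pI-naJ.
\]
In particular $I$ and $J$ are smooth for $a\ne1$. Differentiating the two
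original equations gives $J''+aI''=(p-1)I'$ and $I''+aJ''=(n-1)J'$, so that
\[
(1-a^2)I''=(n-1)J'-(p-1)aI',\qquad (1-a^2)J''=(p-1)I'-(n-1)aJ'.
\]
By the product rule,
\begin{align*}
(1-a^2)(IJ')'&=nJJ'+(p-1)II'-qa\,IJ',\\
(1-a^2)(JI')'&=(n-1)JJ'+pII'-qa\,JI'.
\end{align*}
Subtract $p-1$ times the second line from $p$ times the first. The terms in
$II'$ cancel, and $pn-(p-1)(n-1)=q$. This is \eqref{eqn:key}.
\end{proof}

\begin{lemma}\label{lem:sign}
On $(1,\infty)$, $\operatorname{sgn}D=\operatorname{sgn}(p-1)$. On $(-1,1)$,
$D>0$ if $p\ge1$. If $p<1$, there is $\bar a\in(-1,1)$ such that $D>0$ on
$(-1,\bar a)$ and $D<0$ on $(\bar a,1)$.
\end{lemma}

\begin{proof}
With an integrating factor, \eqref{eqn:key} reads
\begin{equation}\label{eqn:W}
W'=\frac{q\,JJ'}{(1-a^2)\,|1-a^2|^{q/2}},\qquad\text{where}\quad
W=\frac D{|1-a^2|^{q/2}}.
\end{equation}

\emph{Case $a>1$.} By \eqref{eqn:derivs} and \eqref{eqn:reflect}, $J'$ has the
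sign of $p-1$, so $W'$ has the sign of $1-p$. As $a\to\infty$, we have
$D=O(a^{2p-1})$, and hence $W=O(a^{-d})\to0$. Therefore $W$ has the sign of
$p-1$.
\smallskip

\emph{Case $|a|<1$.} Both $J/I$ and $J'/I'$ lie in $[-a,1]$, so
$D/(II')\to p-(p-1)=1$ as $a\searrow-1$. Thus $D>0$ near $-1$. If $p\ge1$, then
$J'>0$ by \eqref{eqn:reflect}, so $W$ increases and stays positive.

Let $p<1$. At a zero of $D$ we have $pIJ'=(p-1)JI'<0$, and then $D'<0$ by
\eqref{eqn:key}. Hence $D$ has at most one zero, where it passes from positive
to negative values. To see that there is one, apply bounded convergence on
$\{t>0\}$ and Fatou's lemma on $\{t<0\}$ in \eqref{eqn:derivs}:
\[
\limsup_{a\nearrow1}J'(a)\le p\int t\,(1+t)^{p-1}\dS\in[-\infty,0).
\]
The sign comes from \eqref{eqn:reflect}. Since $J(1)>0$, \eqref{eqn:W} gives
$W'\le-c(1-a)^{-1-q/2}$ near $1$ for some $c>0$. So $W\to-\infty$ as
$a\nearrow1$.
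\end{proof}

The density $\rho^s$ is fully supported exactly when $s\le s_*:=\sigma(1)$.
Define
\[
\kappa_2:=k(s_*),\qquad\text{and, for $m>2$,}\qquad
\bar s:=\sigma(\bar a),\quad \kappa_3:=k(\bar s).
\]
These are the constants $\kappa_2=1/H(-1)$ and $\kappa_3=1/\max F$ of
\cite{FPV}. Since $p-1$ has the sign of $2-m$, and $k$ is continuous at $s_*$,
Lemma~\ref{lem:sign} can be restated as follows.

\begin{proposition}[Shape of $k$]\label{prop:shape}
Let $d\ge1$.
\begin{enumerate}
\item[i)] If $1<m<2$, then $k$ is strictly increasing on $[0,1)$. In particular
$\kappa_1<\kappa_2$.
\item[ii)] If $m=2$, then $k=\kappa_1$ on $[0,s_*]$, and $k$ is strictly
increasing on $[s_*,1)$.
\item[iii)] If $m>2$, then $s_*<\bar s<1$, and $k$ is strictly decreasing on
$[0,\bar s]$ and strictly increasing on $[\bar s,1)$. In particular
$\kappa_3<\kappa_2<\kappa_1$.
\end{enumerate}
\end{proposition}

\section{Case $1<m<2$}\label{sect:ml2}

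By Proposition~\ref{prop:shape}, the equation $k(s)=\kappa$ has no positive
root for $\kappa\le\kappa_1$ and exactly one root $s_\kappa$ for
$\kappa>\kappa_1$. In the latter case $\rho_\kappa:=\rho^{s_\kappa}$ is the only
non-uniform equilibrium.

\begin{theorem}[Ground states for $1<m<2$]\label{thm:ml2}
For $1<m<2$ and $d\ge1$, the energy $E$ has a unique global minimizer in
$\Pac$, namely
\begin{enumerate}
\item $\rhou$, if $\kappa\le\kappa_1$;
\item $\rho_\kappa$, if $\kappa>\kappa_1$. It is fully supported for
$\kappa\le\kappa_2$, and supported on a proper cap for $\kappa>\kappa_2$.
\end{enumerate}
The gap $E[\rhou]-E[\rho_\kappa]$ is strictly increasing in $\kappa>\kappa_1$.
\end{theorem}

\begin{proof}
If $\kappa\le\kappa_1$, then $\kappa-k<0$ on $(0,1)$, so $G_\kappa$ is maximal
only at $0$. If $\kappa>\kappa_1$, then $\kappa-k$ is positive on
$(0,s_\kappa)$ and negative on $(s_\kappa,1)$, so $G_\kappa$ is maximal only at
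$s_\kappa$. Also, $s_\kappa\le s_*$ exactly when $\kappa\le\kappa_2$. Finally,
\[
E[\rhou]-E[\rho_\kappa]=G_\kappa(s_\kappa)
=\int_0^1\bigl(\kappa-k(r)\bigr)_+\,r\dd r,
\]
which is strictly increasing in $\kappa>\kappa_1$.
\end{proof}

\section{Case $m=2$}\label{sect:m2}

Here $p=1$. For $a\ge1$ we have $u_a=(1+t/a)/|\bbs^d|$ and
$\sigma(a)=1/((d+1)a)$. Hence
\begin{equation}\label{eqn:family}
\rho^s=\frac{1+(d+1)s\,t}{|\bbs^d|},\qquad 0\le s\le s_*=\frac1{d+1}.
\end{equation}
These are the equilibria at $\kappa=\kappa_1$. For $\kappa>\kappa_1$ the
equation $k(s)=\kappa$ has exactly one root $s_\kappa$, and $s_\kappa>s_*$. So
the only non-uniform equilibrium $\rho_\kappa:=\rho^{s_\kappa}$ is supported on
a proper cap.

\begin{theorem}[Ground states for $m=2$]\label{thm:m2}
For $m=2$ and $d\ge1$, the global minimizers of $E$ in $\Pac$ are exactly
\begin{enumerate}
\item $\rhou$, if $\kappa<\kappa_1$;
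\item all the densities \eqref{eqn:family}, if $\kappa=\kappa_1$;
\item $\rho_\kappa$, if $\kappa>\kappa_1$.
\end{enumerate}
The gap $E[\rhou]-E[\rho_\kappa]$ is strictly increasing in $\kappa>\kappa_1$.
\end{theorem}

\begin{proof}
For $\kappa\ne\kappa_1$, the proof of Theorem~\ref{thm:ml2} applies, including
the formula for the gap. For $\kappa=\kappa_1$, the function $G_\kappa$
vanishes on $[0,s_*]$ and is negative on $(s_*,1)$.
\end{proof}

\section{Case $m>2$}\label{sect:mg2}

By Proposition~\ref{prop:shape}, there is no non-uniform equilibrium for
$\kappa<\kappa_3$. For $\kappa\ge\kappa_3$ the equation $k(s)=\kappa$ has
exactly one root $s_{\kappa,1}$ in $[\bar s,1)$. The corresponding equilibrium
$\rho_{\kappa,1}$ is supported on a proper cap. For $\kappa_3<\kappa<\kappa_1$
there is exactly one further root $s_{\kappa,2}\in(0,\bar s)$. Its equilibrium
$\rho_{\kappa,2}$ has larger support, which is the whole sphere when
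$\kappa\ge\kappa_2$. For $\kappa\ge\kappa_1$ there is no further positive root,
and we put $s_{\kappa,2}=0$.

\begin{theorem}[Ground states for $m>2$]\label{thm:mg2}
For $m>2$ and $d\ge1$, there is $\kappa_c\in(\kappa_3,\kappa_1)$ such that the
global minimizers of $E$ in $\Pac$ are exactly
\begin{enumerate}
\item $\rhou$, if $\kappa<\kappa_c$;
\item $\rhou$ and $\rho_{\kappa,1}$, if $\kappa=\kappa_c$;
\item $\rho_{\kappa,1}$, if $\kappa>\kappa_c$.
\end{enumerate}
The gap $E[\rhou]-E[\rho_{\kappa,1}]$ is strictly increasing in
$\kappa\ge\kappa_3$.
\end{theorem}

\begin{proof}
If $\kappa\le\kappa_3$, then $G_\kappa$ is strictly decreasing, so it is
maximal only at $0$. If $\kappa>\kappa_3$, then $G_\kappa$ strictly decreases
on $[0,s_{\kappa,2}]$, strictly increases on $[s_{\kappa,2},s_{\kappa,1}]$, and
strictly decreases on $[s_{\kappa,1},1)$. Its maximum is therefore attained,
and only $0$ and $s_{\kappa,1}$ can attain it. As $G_\kappa(0)=0$, the choice
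between them is decided by the sign of
\[
\Gamma(\kappa):=E[\rhou]-E[\rho_{\kappa,1}]=G_\kappa(s_{\kappa,1})
=\int_0^{\bar s}\bigl(\kappa-k(r)\bigr)\,r\dd r
+\int_{\bar s}^1\bigl(\kappa-k(r)\bigr)_+\,r\dd r.
\]
This formula shows that $\Gamma$ is continuous and strictly increasing on
$[\kappa_3,\infty)$. Since $\kappa_3<k<\kappa_1$ on $(0,\bar s)$ and
$k\ge\kappa_3$ everywhere, it also shows that
$\Gamma(\kappa_3)<0<\Gamma(\kappa_1)$. Take $\kappa_c$ to be the zero of
$\Gamma$.
\end{proof}

\begin{remark}
For $d=2$ and $s\ge s_*=1/(2m-1)$, direct integration gives
\[
k(s)=\frac{C}{s(1-s)^m},\qquad
C=\frac m{m-1}\Bigl(\frac{p+1}{2\pi}\Bigr)^{m-1}(p+2)^{-m}.
\]
For $m>2$ this yields $\bar s=1/(m+1)$ and $\bar a=(m^2-m+1)/(m^2-1)$, in
agreement with the turning point found in \cite[Lemma 6.1]{FPV}.
\end{remark}

\end{document}
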